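\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\def\a{\alpha}
\def\b{\beta}
\def\ga{\gamma}
\def\pa{\partial}
\def\les{\lesssim}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}

\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Critical weight and improved pointwise decay for defocusing semilinear wave equations in $\mathbb{R}^{1+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wei and Yang proved that solutions of the one-dimensional defocusing wave equation decay like $t^{-\ga_*/(p+3)}$, with an explicit $\ga_*<1$, if the initial energy weighted by $1+|x|$ is finite. We show that the weight $(1+|x|)^{\ga}$ gives the rate $t^{-\ga/(p+3)}$ for every $0<\ga\le\ga_*$, and that every $\ga>\ga_*$ gives a rate which beats theirs by a power of $\log t$. The first rate is sharp when $\frac{2}{p-1}\le\ga\le\ga_*$. Our bounds hold uniformly for defocusing systems with homogeneous potentials. In that class we prove that they are optimal, including the power of the logarithm, for all $p>1$ and $0<\ga\le1$.

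The upper bounds use multipliers built from a forward and a backward heat kernel in logarithmic null coordinates. The lower bound for systems uses the Landau--Khalatnikov flow of a relativistic fluid.
\end{abstract}

\section{Introduction}
This paper concerns the pointwise decay of solutions to
\begin{equation}\label{eq:NLW}
\Box\phi=-\pa_t^2\phi+\pa_x^2\phi=|\phi|^{p-1}\phi,\qquad (\phi,\pa_t\phi)|_{t=0}=(\phi_0,\phi_1),
\end{equation}
in $\R^{1+1}$, where $p>1$. Finite energy solutions are global and bounded. Since free waves on the line keep their size, any decay is a nonlinear effect.

Lindblad and Tao \cite{LT} proved that the time average of $\|\phi(t)\|_{L^\infty}$ tends to zero, and they asked for a polynomial rate. Wei and Yang \cite{WY} showed that $\|\phi(t)\|_{L^\infty}\to0$ for all finite energy data. When the energy weighted by $1+|x|$ is finite, they also proved
\begin{equation}\label{eq:WY}
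\|\phi(t)\|_{L^\infty}\le C(1+t)^{-\frac{\ga_*}{p+3}},\qquad \ga_*:=\frac{(p-1)(p+3)}{(p+1)^2+4}\in(0,1).
\end{equation}
Shen \cite{Shen} used their work to show that the energy gathers near the light cone. To our knowledge \eqref{eq:WY} is the best uniform rate known. Our aim is to find how much localization it needs, to improve it, and to find the limit of such improvements.

We treat \eqref{eq:NLW} as a special case of the system
\begin{equation}\label{eq:sys}
\Box\phi=\nabla F(\phi),\qquad \phi:\R^{1+1}\to\R^m .
\end{equation}
Here $F$ lies in the class $\mathcal F_p$ of $C^2$ functions on some $\R^m$ which are positively homogeneous of degree $p+1$ and satisfy $F(z)\ge |z|^{p+1}/(p+1)$. Define
\[
\mathbf e=|\pa_x\phi_0|^2+|\phi_1|^2+2F(\phi_0),\qquad \E_\ga[\phi]=\int_\R(1+|x|)^\ga\,\mathbf e(x)\,dx .
\]
By time reversal we only consider $t\ge0$. Our first result gives a rate for every finite energy solution in terms of the tail of its data.

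\begin{thm}\label{thm:tail}
Let $\phi$ be a finite energy solution of \eqref{eq:NLW}, or of \eqref{eq:sys} with $F\in\mathcal F_p$. Then for $t\ge1$
\[
\|\phi(t)\|_{L^\infty}^{p+3}\le C\Big(t^{-\ga_*}+\int_\R\min\Big\{1,\frac{|x|}{t}\Big\}^{\ga_*}\mathbf e(x)\,dx\Big),
\]
where $C$ depends only on $p$ and an upper bound for $\E_0[\phi]$. In particular
\[
\|\phi(t)\|_{L^\infty}\le C(1+\E_\ga[\phi])^{\frac1{p+3}}\,t^{-\frac{\ga}{p+3}},\qquad 0<\ga\le\ga_* .
\]
\end{thm}

This contains the qualitative pointwise decay of \cite{WY}, by dominated convergence. It also gives \eqref{eq:WY} with $\E_{\ga_*}$ in place of $\E_1$. With any larger weight the decay is strictly faster. Call $(\a,\b)\in(0,1)^2$ \emph{admissible} if
\[
\Big(\frac1\a-1\Big)\Big(\frac1\b-1\Big)=\frac4{(p+1)^2}.
\]

\begin{thm}\label{thm:log}
Let $\phi$ be as in Theorem \ref{thm:tail}, with $\E_\ga[\phi]<\infty$ for some $\ga_*<\ga\le1$. Then for $t\ge2$
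\[
\|\phi(t)\|_{L^\infty}\le C\,t^{-\frac{\ga_*}{p+3}}(\log t)^{-\frac{2+\ga_*}{2(p+3)}} .
\]
Moreover, let $(\a,\b)$ be admissible with $\a\ge\frac12$ and $\ga>\max\{2\a-1,\frac{\a+\b-1}{\min(\a,\b)}\}$. Then for $|x|\le t$ and $t\ge2$
\[
|\phi(t,x)|\le C\,t^{\frac{1-2\a}{p+3}}(1+t-|x|)^{\frac{1-2\b}{p+3}}(\log t)^{-\frac{\a+\b}{p+3}} .
\]
The constants depend only on $p,\ga,\a,\b$ and an upper bound for $\E_\ga[\phi]$.
\end{thm}

\begin{remark}
The condition on $\ga$ always holds for $\ga=1$. So each of the interior estimates of \cite{WY} gains a logarithmic factor. For $p=3$, \cite{WY} gives $t^{-1/10}$ under $\E_1$. We obtain this rate under $\E_{3/5}$, and $t^{-1/10}(\log t)^{-13/60}$ under $\E_\ga$ for any $\ga>3/5$.
\end{remark}

We turn to lower bounds, first for the scalar equation.

\begin{thm}\label{thm:scalar}
Let $\ga=1$ or $\frac2{p-1}\le\ga<1$. There is $c>0$ such that for every large $T$ some solution of \eqref{eq:NLW} with compactly supported data satisfies
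\[
\E_\ga[\phi]\le1,\qquad \|\phi(T)\|_{L^\infty}\ge cT^{-\frac\ga{p+3}} .
\]
Moreover, given any function $\Lambda(t)\to\infty$, there is a solution of \eqref{eq:NLW} with $\E_\ga[\phi]\le1$ and
\[
\limsup_{t\to\infty}\Lambda(t)\,t^{\frac\ga{p+3}}\|\phi(t)\|_{L^\infty}=\infty .
\]
\end{thm}

One has $\frac2{p-1}\le\ga_*$ exactly when $p\ge1+2\sqrt2$. For such $p$, Theorem \ref{thm:tail} is sharp for \eqref{eq:NLW} in the range $\frac2{p-1}\le\ga\le\ga_*$. For $p>1+2\sqrt2$, the rate \eqref{eq:WY} holds for all data with finite $\E_\ga$ if and only if $\ga\ge\ga_*$. In the class $\mathcal F_p$ we can determine the worst case for all parameters.

\begin{thm}\label{thm:sys}
Let $p>1$ and $0<\ga\le1$. As $T\to\infty$,
\[
\sup_{F\in\mathcal F_p}\ \sup_{\E_\ga[\phi]\le1}\|\phi(T)\|_{L^\infty}\approx
\begin{cases}
T^{-\frac\ga{p+3}},&\ga\le\ga_*,\\[2pt]
T^{-\frac{\ga_*}{p+3}}(\log T)^{-\frac{2+\ga_*}{2(p+3)}},&\ga>\ga_*,
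\end{cases}
\]
with constants depending only on $p$ and $\ga$. The lower bound is attained with compactly supported data, with $m$ an absolute constant, and with $F$ smooth away from $0$ and $F(z)\le2^{p+2}|z|^{p+1}$.
\end{thm}

\begin{remark}
We do not determine the optimal exponent for the scalar equation with data in $\E_1$. Theorems \ref{thm:log} and \ref{thm:scalar} place it between $\frac{\ga_*}{p+3}$ and $\frac1{p+3}$. In Theorem \ref{thm:sys} the extremal potential depends on $T$, and we do not bound its derivatives. That theorem shows that the energy momentum tensor, the identity for $\Box|\phi|^2$ and the size of the potential cannot by themselves give anything better than Theorems \ref{thm:tail} and \ref{thm:log} for $\|\phi(t)\|_{L^\infty}$.
\end{remark}

As in \cite{LT} and \cite{WY}, we combine the conservation laws with the identity for $\Box|\phi|^2$. In logarithmic null coordinates these identities have constant coefficients, and the multipliers of \cite{WY} become pure exponentials. We change them in two ways. First, we cut them off along curves adapted to the decay of the data, where the Killing fields control the error. Second, we multiply them by $gn^{1-\a-\b}$, where $g$ solves a backward and $n$ a forward heat equation, and we tilt their direction slightly. The quadratic errors then cancel exactly. The factor $g$ removes a logarithmic loss at $\ga=\ga_*$, and the two factors together give the gain in Theorem \ref{thm:log}.

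This choice is suggested by fluid mechanics. The pointwise inequality behind the multipliers is an equality for a perfect relativistic fluid. The expansion of such a fluid into vacuum was computed by Landau and Khalatnikov \cite{Landau,Khal} (see \cite{Wong} for a modern account), and it is approximately Gaussian in rapidity. For Theorem \ref{thm:sys} we start from that flow, let it feed two thin null shells, and make the shells collide. The resulting densities are realized by a wave system through the Nash embedding method of Tao \cite{Tao}.

\section{Preliminaries and energy identities}
We use the null coordinates $u=\frac{t-x}2$, $v=\frac{t+x}2$, in which the equation is $\phi_{uv}=-\nabla F(\phi)$. Put
\[
\theta=\frac2{p+1},\qquad a=\tfrac12|\phi_u|^2,\qquad b=\tfrac12|\phi_v|^2,\qquad f=F(\phi).
\]
Then $\mathbf e=a+b+2f$ at $t=0$. The equation and Euler's identity for $F$ give
\begin{equation}\label{eq:id}
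a_v+f_u=0,\qquad b_u+f_v=0,\qquad (p+1)f=\phi_u\cdot\phi_v-\tfrac12(|\phi|^2)_{uv}.
\end{equation}
We compute with $C^2$ solutions. The final pointwise bounds extend to finite energy solutions by the usual approximation of the data.

Fix $(u_0,v_0)$ with $t_0=u_0+v_0>0$, and integrate the two conservation laws over the triangle $\{t\ge0,\ u\le u_0,\ v\le v_0\}$. This gives
\begin{equation}\label{eq:flux}
\int_{-v_0}^{u_0}(a+f)(u,v_0)\,du+\int_{-u_0}^{v_0}(b+f)(u_0,v)\,dv\le\E_0[\phi].
\end{equation}
The Lorentz boost gives the identity
\[
\pa_v\big((u_0-u)a+(u_0+v)f\big)+\pa_u\big((u_0+v)b+(u_0-u)f\big)=0 .
\]
Both weights are nonnegative on the triangle. On its base they equal $u_0+\frac x2\le(u_0)_++\min\{|x|,t_0\}$. Hence
\begin{equation}\label{eq:boost}
\int_{-u_0}^{v_0}(u_0+v)\,b(u_0,v)\,dv\le(u_0)_+\E_0[\phi]+\omega(t_0),\qquad \omega(r):=\int_\R\min\{|x|,r\}\,\mathbf e\,dx .
\end{equation}
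Note that $\omega$ is nondecreasing and $\omega(Cr)\le C\omega(r)$ for $C\ge1$.

For an $H^1$ function $\varphi$ on an interval $I$, compare $|\varphi|^{(p+3)/2}$ with its mean and use the Cauchy--Schwarz inequality. We get the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\|\varphi\|_{L^\infty(I)}^{p+3}\le C_p\int_I|\varphi|^{p+1}\cdot\Big(|I|^{-1}\|\varphi\|_{L^\infty(I)}^2+\int_I|\varphi'|^2\Big).
\end{equation}
Its classical version on $\R$, with energy conservation, gives $|\phi|^{p+3}\le C_p\E_0[\phi]^2$.

Given $R\ge1$, in the region $u,v>0$ we set
\[
\xi=\log\frac uR,\quad \eta=\log\frac vR,\qquad A=u^2a=\tfrac12|\phi_\xi|^2,\quad B=v^2b=\tfrac12|\phi_\eta|^2,\quad P=uvf .
\]
Then \eqref{eq:id} becomes
\begin{equation}\label{eq:logid}
A_\eta+P_\xi=P,\qquad B_\xi+P_\eta=P,\qquad P=\frac\theta2\phi_\xi\cdot\phi_\eta-\frac\theta4(|\phi|^2)_{\xi\eta}.
\end{equation}
For an admissible pair we write
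\[
\mu=1-\b,\qquad \nu=1-\a,\qquad d=\a+\b-1,\qquad w=e^{-\mu\xi-\nu\eta}.
\]
Since $\mu\nu=\theta^2\a\b$ and $\a\b-\mu\nu=d$, we have
\begin{equation}\label{eq:munu}
0<d<\min(\a,\b),\qquad \mu\nu=\frac{\theta^2d}{1-\theta^2}=\frac{4d}{(p-1)(p+3)} .
\end{equation}
The pair $(\a,\b)=(\frac{1+\ga_*}2,\frac12)$ is admissible and has $d=\ga_*/2$. We call it the \emph{critical pair}.

\section{Proof of Theorems \ref{thm:tail} and \ref{thm:log}}
In this section implicit constants may depend on $p,\ga,\a,\b$ and $\E_0[\phi]$, and for Theorem \ref{thm:log} also on $\E_\ga[\phi]$. They never depend on $R$, $F$ or $m$.

\subsection{Estimates from the Killing fields}
\begin{Lem}\label{lem:Kil}
(i) For $t\ge1$ we have $|\phi(t,x)|^{p+3}\les t^{-1}(1+u_++\omega(t))$.

(ii) If a unit square $S$ of the $(\xi,\eta)$ plane contains the point with null coordinates $(u,v)$, then
\[
\iint_S(A+B+P)\,d\xi d\eta\les\min(u,v)+\omega(\max(u,v)).
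\]
\end{Lem}
\begin{proof}
For (i), apply \eqref{eq:GN} on the segment $\{u\}\times[v-\frac t2,v]$. On it $\int f\les1$ by \eqref{eq:flux}, and $t\int b\les u_++\omega(t)$ by \eqref{eq:boost}.

For (ii), assume $u\le v$ by symmetry. The null coordinates vary by bounded factors on $S$, and
\[
(A+B+P)\,d\xi d\eta=\Big(\frac uva+\frac vub+f\Big)du\,dv .
\]
By \eqref{eq:flux} the first and third terms contribute $O(u)$. By \eqref{eq:boost} the second contributes $O(u+\omega(v))$.
\end{proof}

\subsection{The multipliers}
Fix an admissible pair. Let $\kappa=d(1+d)/2$ and
\[
\Gamma(\tau,z)=(4\pi\kappa\tau)^{-\frac12}e^{-\frac{z^2}{4\kappa\tau}},\qquad k(\tau,y)=\int_\R\frac{\Gamma(\tau,z)}{1+(y-z)^2}\,dz .
\]
Then $k_\tau=\kappa k_{yy}$. For $\tau\ge1$ we have
\begin{equation}\label{eq:k}
\frac{\tau^{-1/2}}{1+y^2}\les k\les\tau^{-1/2},\qquad |\pa_y^jk|\les_j\tau^{-2j/5}k .
\end{equation}
The first two bounds are immediate. For the last, note that $|\pa_z^j\Gamma|\les\tau^{-2j/5}\Gamma$ when $|z|\le\tau^{3/5}$. In the remaining region use $1+y^2\le2(1+z^2)(1+(y-z)^2)$. That region contributes $O(\tau^{-l}(1+y^2)^{-1})$ for every $l$, which suffices by the lower bound on $k$.

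We also use the classical formula $\int_0^\infty\Gamma(\tau,z+c\tau)\,d\tau=|c|^{-1}e^{-(cz+|cz|)/2\kappa}$. It implies
\begin{equation}\label{eq:line}
\int_0^\infty k(\tau,y+c\tau)\,d\tau\le\frac\pi{|c|},\qquad c\ne0,\ y\in\R .
\end{equation}

Fix $\xi_0,\eta_0\ge1$ and let $Q=[0,\xi_0]\times[0,\eta_0]$. Introduce
\[
s=\b\mu\,\xi+\a\nu\,\eta,\qquad y=\b\mu\,\xi-\a\nu\,\eta,
\]
with values $s_0,y_0$ at $(\xi_0,\eta_0)$. On $Q$ we have $|y|\le s\le s_0$. With a large constant $\tau_0$, let
\[
g=k(\tau_0+s_0-s,\,y-y_0)\ \text{ or }\ g=1,\qquad n=k(\tau_0+s,\,y)\ \text{ or }\ n=1,\qquad h=gn^{-d}.
\]
In all cases $g_s=-\kappa g_{yy}$ and $n_s=\kappa n_{yy}$.

\begin{Lem}\label{lem:mult}
If $\tau_0=\tau_0(\a,\b)$ is large, there are smooth functions $Y,Z\approx wh$ on $Q$, whose derivatives of order at most three are $O(wh)$, such that
\[
Y_\eta<0,\qquad Z_\xi<0,\qquad \theta^2D^2\le4Y_\eta Z_\xi,\qquad\text{where } D:=Y+Y_\xi+Z+Z_\eta .
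\]
The constants are independent of $\xi_0,\eta_0$. Also $|\nabla\log h|\les1$ on $Q$.
\end{Lem}
\begin{proof}
Let $\varepsilon(s)=(\tau_0+s)^{-2/5}+(\tau_0+s_0-s)^{-2/5}$, so that $\int_0^{s_0}\varepsilon^3ds\les1$. By \eqref{eq:k} and the heat equations, each $y$ derivative of $\log g$ or $\log n$ gains a factor $\varepsilon$, and each $s$ derivative gains $\varepsilon^2$. Put $G=g_y/g$, $N=n_y/n$, and
\[
\psi=\log h-C_1\int_0^s\varepsilon^3,\qquad q=-\frac{1+d}2(G+dN),\qquad Y=\a we^{\psi+q},\qquad Z=\b we^{\psi-q}.
\]
We will choose $C_1$ first, and then $\tau_0$ so that $\varepsilon$ is small and $C_1\varepsilon\le1$. Then
\[
\psi_y,\,q=O(\varepsilon),\qquad \psi_s,\,q_y=O(\varepsilon^2),\qquad q_s=O(\varepsilon^3),
\]
with constants independent of $C_1$. The bounds on $Y,Z,h$ and their derivatives are clear.

We have
\[
D=\a\b we^\psi(J_1e^q+J_2e^{-q}),\qquad Z_\xi=-\mu ZJ_3,\qquad Y_\eta=-\nu YJ_4,
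\]
where
\[
J_1=1+\frac{(\psi+q)_\xi}\b,\quad J_2=1+\frac{(\psi-q)_\eta}\a,\quad J_3=1-\frac{(\psi-q)_\xi}\mu,\quad J_4=1-\frac{(\psi+q)_\eta}\nu .
\]
Each $J_i$ is $1+O(\varepsilon)$, which gives the two signs. As $\mu\nu=\theta^2\a\b$, the remaining inequality is equivalent to
\[
H:=\log\frac{J_3J_4}{J_1J_2}-2\log\cosh\Big(q+\frac12\log\frac{J_1}{J_2}\Big)\ge0 .
\]
Use $\pa_\xi=\b\mu(\pa_s+\pa_y)$ and $\pa_\eta=\a\nu(\pa_s-\pa_y)$. Taylor expansion gives
\begin{align*}
\log(J_3/J_1)&=-\psi_y-\psi_s+(\b-\mu)(q_y-\tfrac12\psi_y^2)+O(\varepsilon^3),\\
\log(J_4/J_2)&=\psi_y-\psi_s+(\a-\nu)(q_y-\tfrac12\psi_y^2)+O(\varepsilon^3),\\
\log(J_1/J_2)&=(1-d)\psi_y+O(\varepsilon^2).
\end{align*}
Therefore
\[
H=-2\psi_s+2dq_y-d\psi_y^2-\Big(q+\frac{1-d}2\psi_y\Big)^2+O(\varepsilon^3).
\]
By the heat equations,
\[
-2\psi_s=d(1+d)\big(G_y+G^2+d(N_y+N^2)\big)+2C_1\varepsilon^3 .
\]
Also $\psi_y=G-dN$ and $q+\frac{1-d}2\psi_y=-d(G+N)$. The terms $G_y$ and $N_y$ cancel against $2dq_y$. The quadratic terms cancel because
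\[
d(1+d)(G^2+dN^2)=d(G-dN)^2+d^2(G+N)^2 .
\]
Thus $H=2C_1\varepsilon^3+O(\varepsilon^3)$, which is positive for large $C_1$.
\end{proof}

For $0<\ga\le1$ define the cutoff
\[
\zeta=\zeta_0\big(\xi-(1-\ga)\eta\big)\,\zeta_0\big(\eta-(1-\ga)\xi\big).
\]
Here $\zeta_0$ is smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\begin{Prop}\label{prop:main}
Suppose that $\omega(r)\les R^\ga r^{1-\ga}$ for $0<r\le Re^{\max(\xi_0,\eta_0)}$. Then
\[
\int_0^{\eta_0}\zeta wh(B+P)\big|_{\xi=\xi_0}d\eta+\int_0^{\xi_0}\zeta wh(A+P)\big|_{\eta=\eta_0}d\xi\les R\,(\mathrm I+\mathrm{II}+\mathrm{III}),
\]
where
\[
\mathrm I=\iint_Qwh,\quad
\mathrm{II}=\iint_{Q\cap\{|\xi-(1-\ga)\eta|\le3\}}e^{(d-\ga\b)\eta}h,\quad
\mathrm{III}=\iint_{Q\cap\{|\eta-(1-\ga)\xi|\le3\}}e^{(d-\ga\a)\xi}h .
\]
\end{Prop}
\begin{proof}
By \eqref{eq:logid},
\begin{align*}
\pa_\eta(YA+ZP)+\pa_\xi(ZB+YP)&=Y_\eta A+Z_\xi B+DP\\
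&=\tfrac12\big(Y_\eta|\phi_\xi|^2+Z_\xi|\phi_\eta|^2+\theta D\,\phi_\xi\cdot\phi_\eta\big)-\tfrac\theta4D(|\phi|^2)_{\xi\eta}.
\end{align*}
The quadratic form is nonpositive by Lemma \ref{lem:mult}. Multiply by $\zeta$ and integrate over $Q$. Since $\zeta$ vanishes on the two past edges of $Q$, the left side of the proposition is bounded by a constant times
\[
\Big|\iint_Q\zeta D(|\phi|^2)_{\xi\eta}\Big|+\iint_Q|\nabla\zeta|\,wh\,(A+B+P).
\]
Write $\zeta D=\int_0^\xi\int_0^\eta(\zeta D)_{\xi\eta}$ and use Fubini's theorem. The first term is then at most $4\|\phi\|_{L^\infty}^2\iint_Q|(\zeta D)_{\xi\eta}|\les\mathrm I$.

For the second term, cover $Q$ by unit squares contained in $Q$, with bounded overlap. On each square $wh$ varies by a bounded factor. On the support of $\zeta$ we have $R^\ga\max(u,v)^{1-\ga}\le\min(u,v)$. So by Lemma \ref{lem:Kil}(ii), every square $S$ which meets the support of $\nabla\zeta$ satisfies
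\[
\iint_S(A+B+P)\les R\min_Se^{\min(\xi,\eta)} .
\]
Such a square lies in one of the two strips in $\mathrm{II}$ and $\mathrm{III}$. On the first strip $we^\xi\approx e^{(d-\ga\b)\eta}$, and on the second $we^\eta\approx e^{(d-\ga\a)\xi}$. Summing over the squares finishes the proof.
\end{proof}

\subsection{The decay estimates}
By reflection assume $x\ge0$, so that $u\le v$. Suppose that $t\ge1$ and
\begin{equation}\label{eq:hyp}
\omega(r)\les R^\ga r^{1-\ga},\qquad 0<r\le t .
\end{equation}
Outside and near the light cone, Lemma \ref{lem:Kil}(i) gives
\begin{equation}\label{eq:near}
|\phi(t,x)|^{p+3}\les(R/t)^\ga\qquad\text{if } u\le e^2R^\ga t^{1-\ga}.
\end{equation}

In the remaining region $\frac t2\le v\le t$. We take $(\xi_0,\eta_0)$ to be the logarithmic coordinates of $(t,x)$. Then $\eta_0\ge\xi_0\ge(1-\ga)\eta_0+2$, so $\ga\eta_0\ge2$. Hence $\zeta=1$ on the segment $\mathcal S=\{\xi_0\}\times[\eta_0-1,\eta_0]$. From now on $g$ is the heat kernel, so $g\approx1$ on $\mathcal S$ and $g\les1$ on $Q$. Since $uv|\phi|^{p+1}\les P$, inequality \eqref{eq:GN} on $\mathcal S$ gives
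\begin{equation}\label{eq:pt}
|\phi(t,x)|^{p+3}\les\frac1{uv}\Big(1+\int_{\mathcal S}(B+P)\,d\eta\Big)^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Let $\Omega$ be the expression in parentheses in the theorem. Take $\ga=\ga_*$ and $R=t\,\Omega^{1/\ga_*}\ge1$. For $r\le t$,
\[
\min\{|x|,r\}\le r\min\{1,|x|/r\}^{\ga_*}\le r^{1-\ga_*}t^{\ga_*}\min\{1,|x|/t\}^{\ga_*}.
\]
So \eqref{eq:hyp} holds, and \eqref{eq:near} is the desired bound in its region.

Elsewhere apply Proposition \ref{prop:main} with the critical pair and $n=1$. As $d-\ga_*\a<0$, we have $\mathrm I+\mathrm{III}\les1$. As $d-\ga_*\b=0$, the term $\mathrm{II}$ is the integral of $g$ over a strip. Since $1-\ga_*=2\nu$, along each line $\xi=(1-\ga_*)\eta+c$ we have
\[
\frac{ds}{d\eta}=\nu\Big(\frac12+\a\Big)>0,\qquad \frac{dy}{d\eta}=\nu\Big(\frac12-\a\Big)\ne0 .
\]
Thus $\mathrm{II}\les1$ by \eqref{eq:line}. We conclude that
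\[
\int_{\mathcal S}(B+P)\,d\eta\les Re^{\xi_0/2+\nu\eta_0}.
\]
Now \eqref{eq:pt} gives $|\phi(t,x)|^{p+3}\les e^{(2\nu-1)\eta_0}=(R/v)^{\ga_*}\les\Omega$.

The second statement follows from $\min\{1,|x|/t\}^{\ga_*}\le(|x|/t)^\ga$ for $\ga\le\ga_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Take $R=1$. Then \eqref{eq:hyp} holds because $\omega(r)\le r^{1-\ga}\E_\ga[\phi]$. We first prove the interior estimate, which amounts to
\begin{equation}\label{eq:goal}
|\phi|^{p+3}\les t^{1-2\a}(1+u)^{1-2\b}(\log t)^{-(1+d)},\qquad 0\le u\le v .
\end{equation}

For $0\le u\le e^2t^{1-\ga}$, the bound $t^{-\ga}$ in \eqref{eq:near} is better than this by a power of $t$. It suffices to check the two ends of this range of $u$. There the required inequalities are $\ga>2\a-1$ and $\ga\b>d$.

For larger $u$, apply Proposition \ref{prop:main} with both $g$ and $n$ equal to the heat kernels. By \eqref{eq:k}, on $Q$ we have
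\[
g\les(1+s_0-s)^{-\frac12}\les(1+s)^{\frac12}(1+s_0)^{-\frac12},\qquad n^{-d}\les(1+s)^{\frac52}.
\]
Both $d-\ga\a$ and $d-\ga\b$ are negative, so
\[
\mathrm I+\mathrm{II}+\mathrm{III}\les(1+s_0)^{-\frac12}.
\]
On the other hand $h\gtrsim(1+s_0)^{d/2}$ on $\mathcal S$, and $1+s_0\approx\log t$. Hence
\[
\int_{\mathcal S}(B+P)\,d\eta\les u^\mu v^\nu(\log t)^{-\frac{1+d}2}.
\]
The right side is bounded below, so \eqref{eq:pt} gives \eqref{eq:goal}.

For the critical pair the condition on $\ga$ is exactly $\ga>\ga_*$, and $1+d=1+\ga_*/2$. Together with \eqref{eq:near} for $u\le0$, this proves the uniform estimate.
\end{proof}

\section{Proof of Theorem \ref{thm:scalar}}
We boost and rescale one fixed solution, and run it backward in time. Let $\Phi$ solve the scalar equation with data $(\Phi_0,0)$ at $t=8$, where $\Phi_0\in C_c^\infty((-1,1))$ and $\Phi_0(0)=1$. Then $\Phi=1$ at $(u,v)=(4,4)$, and $\Phi$ is supported in $\{u,v\ge\frac72\}\cup\{u,v\le\frac92\}$. In this section $a,b,f$ refer to $\Phi$.

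If $\ga<1$, let $(\a,\b)$ be the admissible pair with $\b=\ga$. Apply Proposition \ref{prop:main} to $\Phi$ with $h=1$, and with the parameters $R$ and $\ga$ there both equal to $1$. The right side is bounded, so we recover an estimate of \cite{WY}:
\begin{equation}\label{eq:Phi}
\int_5^\infty u^{\ga-1}f(u,v)\,du\les v^{-\a},\qquad v\ge3 .
\end{equation}
If $\ga=1$, put $\a=d=0$. Then \eqref{eq:Phi} follows from \eqref{eq:flux}.

Given $0<\epsilon\le1$, set
\[
M=(\epsilon^2T^{-\ga})^{\frac1{p+3}},\qquad \delta=M^2/\epsilon,\qquad \ell=\delta T^\ga .
\]
Take $T$ so large that $\delta\le\frac14$. Since $M^{p-1}\delta\ell=1$, the function
\[
\phi(u,v)=M\,\Phi(u',v'),\qquad u'=4-\frac u\delta,\quad v'=4+\frac{T-v}\ell,
\]
solves \eqref{eq:NLW}. It equals $M$ at $t=x=T$.

The line $t=0$ corresponds to the spacelike line $\Sigma=\{\delta(u'-4)+\ell(v'-4)=T\}$. On the support of $\Phi$ in $\Sigma$ we have $u',v'\ge\frac72$ and $v'\le v_1:=CT/\ell$. Since $x=2\delta(u'-4)=2T-2\ell(v'-4)$, the data of $\phi$ are supported in $[-1,3T]$, and $|x|\le2\delta u'$ there. Moreover
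\[
\mathbf e\,dx=2\epsilon\,(d\mathfrak a+T^{-\ga}d\mathfrak b),\qquad d\mathfrak a=a|du'|+f|dv'|,\quad d\mathfrak b=b|dv'|+f|du'| .
\]
By \eqref{eq:id}, the measures $\mathfrak a$ and $\mathfrak b$ on $\Sigma$ have bounded mass. Integrating $a_v+f_u=0$ over the part of $\{u'\ge r\}$ below $\Sigma$ gives
\[
\mathfrak a(\{u'\ge r\})\le\int_3^{v_1}f(r,v')\,dv',\qquad r\ge5 .
\]
Multiply by $r^{\ga-1}$, integrate in $r$, and use \eqref{eq:Phi}. This yields $\int_\Sigma(u')^\ga d\mathfrak a\les(T/\ell)^{1-\a}$. Therefore, by \eqref{eq:munu},
\[
\E_\ga[\phi]\les\epsilon+\epsilon\,\delta^\ga(T/\ell)^{1-\a}=\epsilon+\epsilon\Big(\delta\,T^{\frac4{(p-1)(p+3)}}\Big)^d .
\]
Now $\delta=\epsilon^{-\frac{p-1}{p+3}}T^{-\frac{2\ga}{p+3}}$, and either $d=0$ or $\ga\ge\frac2{p-1}$. In both cases $\E_\ga[\phi]\les\epsilon^{4/(p+3)}$. A fixed small $\epsilon$ proves the first statement.

For the second statement we add up translates of these data. Start with $x_1=0$. Given $x_j$, choose $\epsilon_j$ so small that, for all large $T$, the data translated by $x_j$ have $\E_\ga\le2^{-j}$. Then choose $T_j\ge j$ so large that $\Lambda(T_j)\epsilon_j^{2/(p+3)}\ge j$, and put $x_{j+1}=x_j+3T_j+2$. The pieces have disjoint supports, so their sum has $\E_\ga\le1$. The value of the solution at $(t,x)=(T_j,x_j+T_j)$ depends only on the $j$th piece. It therefore equals $(\epsilon_j^2T_j^{-\ga})^{1/(p+3)}$, which completes the proof.

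\section{Proof of Theorem \ref{thm:sys}}
The upper bounds are Theorems \ref{thm:tail} and \ref{thm:log}. For the lower bounds it is enough to find examples with $\E_\ga\les1$. Indeed, the scaling $\phi\mapsto c^{2/(p-1)}\phi(ct,cx)$ with a fixed small $c$ then gives $\E_\ga\le1$.

In this section $a,b,f$ are functions to be constructed. We call a triple $(a,b,f)$ \emph{conserved} if $a_v+f_u=b_u+f_v=0$. We call it \emph{positive} if $f\ge0$ and
\[
\mathbf T(a,b,f):=\begin{pmatrix}2a&(p+1)f\\(p+1)f&2b\end{pmatrix}\ge0 .
\]

\subsection{From densities to solutions}
The following lemma adapts the argument of Tao \cite{Tao}. It uses Nash's theorem \cite{Nash} that every smooth closed Riemannian surface embeds isometrically in $\R^{m_0}$, with $m_0$ an absolute constant.

\begin{Lem}\label{lem:Nash}
Let $\mathcal D=\{t\ge0,\ u\le U,\ v\le V\}$. Let $(a,b,f)$ be a smooth conserved triple and $\rho>0$ a smooth function, both defined near $\mathcal D$. Suppose that on $\mathcal D$
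\[
\frac1{p+1}<\frac f{\rho^{p+1}}<2^{p+2},\qquad
\mathbf G:=\mathbf T(a,b,f)+\begin{pmatrix}-\rho_u^2&\rho\rho_{uv}\\\rho\rho_{uv}&-\rho_v^2\end{pmatrix}>0 .
\]
Then there are $F\in\mathcal F_p$ on $\R^{4m_0}$, smooth away from $0$ with $F(z)\le2^{p+2}|z|^{p+1}$, and a smooth solution of \eqref{eq:sys} on $\mathcal D$ such that
\[
|\phi|=\rho,\qquad |\phi_u|^2=2a,\qquad |\phi_v|^2=2b,\qquad F(\phi)=f .
\]
\end{Lem}
\begin{proof}
Extend the metric $\rho^{-2}\mathbf G$ from a neighborhood of $\mathcal D$ to a torus, and embed the torus isometrically in $\R^{m_0}$. Then apply the map $z\mapsto(2m_0)^{-1/2}(e^{icz},e^{i\sqrt2cz})$, with $3c^2=2m_0$, to each coordinate. We obtain an isometric embedding $\Theta$ into the unit sphere of $\R^{4m_0}$.

Put $\phi=\rho\Theta$. Then $|\phi_u|^2=2a$, $|\phi_v|^2=2b$ and $\phi_u\cdot\phi_v=(p+1)f+\frac12(\rho^2)_{uv}$. Using the conservation laws we find
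\[
-\phi_{uv}\cdot\phi_u=f_u,\qquad -\phi_{uv}\cdot\phi_v=f_v,\qquad -\phi_{uv}\cdot\phi=(p+1)f .
\]
Let $H_0=f/\rho^{p+1}$ and $\mathbf n=-\rho^{-p}\phi_{uv}-(p+1)H_0\Theta$. The three identities give
\[
\mathbf n\cdot\Theta=0,\qquad \mathbf n\cdot\Theta_u=\pa_uH_0,\qquad \mathbf n\cdot\Theta_v=\pa_vH_0 .
\]
Regard $H_0$ and $\mathbf n$ as functions on the embedded surface, and let $\Pi$ be the nearest point projection onto it. On the sphere near $\Theta(\mathcal D)$ define
\[
H(z)=H_0(\Pi z)+\mathbf n(\Pi z)\cdot(z-\Pi z).
\]
Along $\Theta(\mathcal D)$ this function has value $H_0$ and spherical gradient $\mathbf n$. Join it to the constant $1$ by a cutoff supported close to $\Theta(\mathcal D)$, so that it takes values in $(\frac1{p+1},2^{p+2})$. Then $F(z)=|z|^{p+1}H(z/|z|)$ satisfies
\[
\nabla F(\phi)=\rho^p\big((p+1)H_0\Theta+\mathbf n\big)=-\phi_{uv}.\qedhere
\]
\end{proof}

\subsection{The Landau--Khalatnikov flow}
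Fix an integer $K\ge2p+2$, and let $(\a,\b)$ be the critical pair.

\begin{Lem}\label{lem:LK}
There is a smooth, conserved, positive triple $(a^\sharp,b^\sharp,f^\sharp)$ on $\R^2$ with the following properties.

(i) The function $f^\sharp$ is supported in $\{u,v\ge\frac18\}$, and $a^\sharp,b^\sharp$ are compactly supported on $t=0$.

(ii) For $u,v\ge\frac18$ and $i,j\in\{0,1\}$,
\[
f^\sharp\les t^{-1},\qquad |(u\pa_u)^i(v\pa_v)^jf^\sharp|\les(f^\sharp)^{1-\frac{i+j}K}\,t^{-\frac{i+j}K}.
\]

(iii) For every large $T$ there are $1\le U\le V$ with $U+V=T$, and $f_0>0$, such that $f^\sharp\gtrsim f_0$ on $[\frac U2,U]\times[\frac V2,V]$ and
\[
UVf_0^2\approx T^{-\ga_*}(\log T)^{-1-\frac{\ga_*}2},\qquad UVf_0\to\infty\quad\text{as } T\to\infty .
\]
\end{Lem}
\begin{proof}
Steps 1 and 2 rederive the solution of \cite{Khal} in the form we need.

\emph{Step 1: Riemann invariants.} Let
\[
\sigma=(1-\theta^2)^{-\frac12},\qquad c_\pm=\frac{\sigma\pm1}2,\qquad \lambda=\sqrt{c_+/c_-},\qquad v_c=\lambda-\lambda^{-1}.
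\]
Then $\theta\sigma\lambda^{\pm1}=2c_\pm$ and $4c_+c_-=\theta^2\sigma^2$. Given functions $r_1,r_2\ge0$, put
\[
f=e^{-\sigma(r_1+r_2)},\qquad a=\theta^{-1}e^{r_1-r_2}f,\qquad b=\theta^{-1}e^{r_2-r_1}f .
\]
This triple is bounded and positive. Define
\[
X_1=(\pa_u+\lambda^{-1}e^{r_1-r_2}\pa_v)r_1,\qquad X_2=(\pa_u+\lambda e^{r_1-r_2}\pa_v)r_2 .
\]
A direct computation gives
\[
a_v+f_u=-\sigma f(X_1+X_2),\qquad b_u+f_v=-\sigma fe^{r_2-r_1}(\lambda X_1+\lambda^{-1}X_2).
\]
So the triple is conserved wherever $X_1=X_2=0$.

\emph{Step 2: the flow.} Let $I_0$ be the modified Bessel function. On the quadrant $r_1,r_2\ge0$ define
\[
\mathsf u=e^{c_-r_1+c_+r_2}I_0\big(2\sqrt{c_+c_-r_1r_2}\big).
\]
With subscripts denoting $r$ derivatives, we have $\mathsf u_1,\mathsf u_2>0$ and $\mathsf u_{12}=c_+\mathsf u_1+c_-\mathsf u_2$. This equation is the compatibility condition for
\[
\mathsf v_1=\lambda e^{r_1-r_2}\mathsf u_1,\qquad \mathsf v_2=\lambda^{-1}e^{r_1-r_2}\mathsf u_2,\qquad \mathsf v(0,0)=\lambda .
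\]
On $r_1=0$ we have $(\mathsf u,\mathsf v)=(e^{c_+r_2},\lambda e^{c_-r_2})$. On $r_2=0$ we have $(\mathsf u,\mathsf v)=(e^{c_-r_1},v_c+\lambda^{-1}e^{c_+r_1})$.

The Jacobian of $(\mathsf u,\mathsf v)$ is $-v_ce^{r_1-r_2}\mathsf u_1\mathsf u_2\ne0$. So $\mathsf v$ is strictly monotone along each level curve of $\mathsf u$, and these curves join the two axes. Thus $(\mathsf u,\mathsf v)$ maps the quadrant diffeomorphically onto
\[
\mathcal R=\{u\ge1,\ \lambda u^{1/\lambda^2}\le v\le v_c+\lambda^{-1}u^{\lambda^2}\}.
\]
The inverse map satisfies $X_1=X_2=0$. We extend it to the rest of $\{u,v>0\}$ by
\[
(r_1,r_2)=\begin{cases}
\big(\log\frac{\lambda(v-v_c)}u,\,0\big),& v\ge v_c+\lambda^{-1}\max(u,u^{\lambda^2}),\\[2pt]
\big(0,\,\log\frac{\lambda u}v\big),& v\le\lambda\min(u,u^{1/\lambda^2}),\\[2pt]
(0,0),& u\le1,\ \lambda u\le v\le v_c+\lambda^{-1}u .
\end{cases}
\]
The result is continuous and piecewise smooth, with $X_1=X_2=0$ on each piece.

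As $v\to0$, both $a$ and $f$ tend to $0$. As $u\to0$, the pair $(f,b)$ tends to $(1,\theta^{-1})\mathbf 1_{(0,v_c)}(v)$. Outside the quadrant set $a=f=0$ and $b=\theta^{-1}\mathbf 1_{(0,v_c)}(v)$. Finally add to $a$ the measure $\min\{v_c,(v_c-v)_+\}\,\delta_{\{u=0\}}$, which balances the jump of $f$ across $u=0$. We now have a positive triple of measures on $\R^2$, conserved in the sense of distributions.

\emph{Step 3: size of the flow.} Integration by parts in $r_1$ gives
\[
\mathsf v=\lambda e^{r_1-r_2}\mathsf u-\lambda\int_0^{r_1}e^{r'-r_2}\mathsf u(r',r_2)\,dr' .
\]
Since $I_0$ is increasing, the integral is at most $c_+^{-1}e^{r_1-r_2}\mathsf u$. Hence
\begin{equation}\label{eq:vu}
\lambda^{-1}e^{r_1-r_2}\mathsf u\le\mathsf v\le\lambda e^{r_1-r_2}\mathsf u .
\end{equation}
Using $I_0(z)\le e^z$ and the arithmetic-geometric mean inequality, we get $\mathsf uf\le1$ and $\mathsf vf\le\lambda$. In the three explicit regions $u\le e^{c_-r_1+c_+r_2}$ and $v\les e^{c_+r_1+c_-r_2}$. So $f\les(1+u+v)^{-1}$ throughout the quadrant.

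Put $\kappa_1=\mu c_-+\nu c_+$ and $\kappa_2=\mu c_++\nu c_-$. By \eqref{eq:munu} we have $\mu\nu=4dc_+c_-$, and so
\[
\kappa_1\kappa_2=(1-d)^2c_+c_-+\mu\nu=(1+d)^2c_+c_- .
\]
For $r_1\approx r_2\approx L$ large, \eqref{eq:vu} and $I_0(z)\approx z^{-1/2}e^z$ therefore give
\[
\mathsf u^\b\mathsf v^\a f\approx L^{-\frac{1+d}2}\exp\Big(-\big(\sqrt{\kappa_1r_1}-\sqrt{\kappa_2r_2}\big)^2\Big).
\]
Let $U,V,f_0$ be the values of $\mathsf u,\mathsf v,f$ at $r^0=L(\kappa_2,\kappa_1)$, and choose $L$ so that $U+V=T$. Since $\kappa_2>\kappa_1$, we have $V/U\to\infty$. Also $U\to\infty$ and $L\approx\log T$. Thus
\[
U^{1/2}V^\a f_0\approx(\log T)^{-\frac{1+d}2},
\]
which gives the two asymptotic relations in (iii).

Because $0\le I_0'\le I_0$, on the unit disc about $r^0$ we have $\mathsf u_i\approx\mathsf u\approx U$, $\mathsf v_i\approx\mathsf v\approx V$ and $f\approx f_0$. The Jacobian there has size $UV$. Taking the image of a small fixed disc, we see that $f\approx f_0$ on a subset of $[\frac U2,\frac{3U}2]\times[\frac V2,\frac{3V}2]$ of area $\gtrsim UV$.

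\emph{Step 4: smoothing.} Translate the triple by $(1,1)$. Take $0\le\varpi\in C_c^\infty((\frac14,8)^2)$ equal to $1$ on $[\frac12,4]^2$, and set
\[
(a^\sharp,b^\sharp,f^\sharp)(u,v)=\iint\varpi(z_1,z_2)^K\,\big(z_1^2a,\ z_2^2b,\ z_1z_2f\big)(z_1u,z_2v)\,dz_1dz_2 .
\]
This triple is conserved and positive. It is smooth for $u,v>0$, being a multiplicative convolution. For $u<\frac18$ only $b^\sharp$ is nonzero, and it is a $C_c^\infty$ function of $v$. For $v<\frac18$ only $a^\sharp$ is nonzero, and it is a $C_c^\infty$ function of $u$. This proves smoothness and (i).

Step 3 gives (iii) and the bound $f^\sharp\les t^{-1}$. Finally, integrating by parts in $z$,
\[
|(u\pa_u)^i(v\pa_v)^jf^\sharp|\les\iint\varpi^{K-i-j}f(z_1u,z_2v)\,dz_1dz_2 ,
\]
and H\"older's inequality gives the rest of (ii).
\end{proof}

\subsection{Collision of two null shells}
Let $T$ be large. We choose parameters as follows.
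\begin{itemize}
\item If $\ga>\ga_*$, take $U,V,f_0,f^\sharp$ from Lemma \ref{lem:LK}, and let $E_1=Vf_0$, $E_2=Uf_0$.
\item If $\ga\le\ga_*$, take $U=0$, $V=T$, $f^\sharp=0$, and let $E_1=1$, $E_2=T^{-\ga}$.
\end{itemize}
In both cases let $\mathcal D$ be as in Lemma \ref{lem:Nash}, and put
\[
M=(E_1E_2)^{\frac1{p+3}},\quad \delta=\frac{M^2}{E_1},\quad \ell=\frac{M^2}{E_2},\quad \mathcal Q=[U-\delta,U]\times[V-\ell,V].
\]
Then $M^{p-1}\delta\ell=1$, and $M$ is comparable to the rate in Theorem \ref{thm:sys}. In the first case $\delta/U=\ell/V=M^2/(UVf_0)\to0$. In the second case $\delta\le1$ and $\ell/T\to0$.

\emph{The shells.} We construct a smooth conserved triple $(\tilde a,\tilde b,\tilde f)$ which is positive on $\mathcal D$, has bounded weighted energy on the base of $\mathcal D$, and satisfies
\begin{equation}\label{eq:shell}
\tfrac14f^\sharp\le\tilde f\le f^\sharp,\qquad \mathbf T(\tilde a,\tilde b,\tilde f)\ge cM^2\begin{pmatrix}\delta^{-2}&0\\0&\ell^{-2}\end{pmatrix}\ \text{ on }\mathcal Q .
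\end{equation}
Fix a smooth nondecreasing $\chi:\R\to[0,1]$ which vanishes on $(-\infty,-2]$ and has $\chi'>0$ on $[-1,0]$.

If $\ga\le\ga_*$, take
\[
\tilde f=0,\qquad \tilde a=\frac{E_1}\delta\chi'\Big(\frac u\delta\Big),\qquad \tilde b=\frac{E_2}\ell\chi'\Big(\frac{v-T}\ell\Big).
\]
The weighted energy on the base is $\les E_1+T^\ga E_2\les1$.

If $\ga>\ga_*$, let
\[
\chi_1(u)=1-\tfrac12\chi\Big(\frac{u-U}\delta\Big),\qquad \chi_2(v)=1-\tfrac12\chi\Big(\frac{v-V}\ell\Big),\qquad \tilde f=\chi_1\chi_2f^\sharp .
\]
Define $\tilde a,\tilde b$ by the conservation laws, with the same values as $a^\sharp,b^\sharp$ on $t=0$. Then $\tilde a-\chi_1\chi_2a^\sharp\ge0$ on $t=0$, and
\[
\pa_v(\tilde a-\chi_1\chi_2a^\sharp)=|\chi_1'|\chi_2f^\sharp+\chi_1|\chi_2'|a^\sharp\ge0 .
\]
So $\tilde a-\chi_1\chi_2a^\sharp\ge0$ on $\mathcal D$. By Lemma \ref{lem:LK}(iii) it is $\gtrsim Vf_0/\delta=M^2/\delta^2$ on $\mathcal Q$. The same argument applies to $\tilde b$. Since $\chi_1\chi_2\mathbf T(a^\sharp,b^\sharp,f^\sharp)\ge0$, this proves positivity and \eqref{eq:shell}.

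\emph{The peak.} Let $\vartheta(z)=e^{-1/(1+z)}$ for $z>-1$, and $\vartheta(z)=0$ otherwise. With $\epsilon=T^{-p-1}$ and a small constant $c_0$, put
\[
\rho_0=(f^\sharp+\epsilon)^{\frac1{p+1}},\qquad \rho_1=c_0M\,\vartheta\Big(\frac{u-U}\delta\Big)\vartheta\Big(\frac{v-V}\ell\Big),\qquad \rho=\frac{\rho_0+\rho_1}2 .
\]
Define the conserved triple
\[
\hat f=\rho_1^{p+1},\qquad \hat a=-\int_{-\infty}^v\hat f_u\,dv',\qquad \hat b=-\int_{-\infty}^u\hat f_v\,du' .
\]
Within $\mathcal D$ it is supported in $\mathcal Q$. With $\langle u\rangle=(1+u^2)^{1/2}$ and a large constant $C_2$, our final triple is
\[
a=\tilde a+\hat a+C_2\langle u\rangle^{-2-\theta}+(p+1)\epsilon,\quad
b=\tilde b+\hat b+C_2\langle v\rangle^{-2-\theta}+(p+1)\epsilon,\quad
f=\tilde f+\hat f+\epsilon .
\]

We check the hypotheses of Lemma \ref{lem:Nash}. The triple is conserved. Since
\[
\tfrac14(\rho_0^{p+1}+\rho_1^{p+1})\le f\le\rho_0^{p+1}+\rho_1^{p+1},
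\]
we have $\frac12\le f/\rho^{p+1}\le2^{p+1}$. The terms containing $\epsilon$ contribute a positive definite matrix to $\mathbf T(a,b,f)$. So it suffices to show that the rest of $\mathbf G$ is nonnegative.

By Lemma \ref{lem:LK}(ii) and $K\ge2p+2$, on $\mathcal D$ we have
\[
|\pa_u^i\pa_v^j\rho_0|\les(1+|u|+|v|)^{-\frac1{p+1}}\langle u\rangle^{-i}\langle v\rangle^{-j},\qquad i,j\in\{0,1\}.
\]
Off $\mathcal Q$ this gives
\[
\rho_u^2\les\langle u\rangle^{-2-\theta},\qquad \rho_v^2\les\langle v\rangle^{-2-\theta},\qquad |\rho\rho_{uv}|\les(\langle u\rangle\langle v\rangle)^{-1-\frac\theta2}.
\]
These entries are absorbed by the terms with $C_2$.

On $\mathcal Q$ we use $T^{-1/(p+1)}=o(M)$ to get
\[
|\pa_u^i\pa_v^j\rho|\les(c_0+o(1))M\delta^{-i}\ell^{-j}.
\]
Since $M^{p-1}\delta\ell=1$, we also have
\[
|\hat a|\les c_0M^2\delta^{-2},\qquad |\hat b|\les c_0M^2\ell^{-2},\qquad \hat f\les c_0M^2(\delta\ell)^{-1}.
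\]
All of these are absorbed by \eqref{eq:shell} when $c_0$ is small and $T$ is large. Hence $\mathbf G>0$ on $\mathcal D$.

Lemma \ref{lem:Nash} now gives a potential $F$ and a solution $\phi$ on $\mathcal D$. The weighted energy of $\phi$ on the base is
\[
\les1+\int_\R\langle x\rangle^{-1-\theta}dx+\epsilon T^2\les1 .
\]
At the two ends of the base $|\phi|=\frac1{2T}$. Outside the base, let $\phi_1=0$ and let $\phi_0$ decrease linearly to zero over unit intervals. This adds $O(T^{-1})$ to $\E_\ga$. By finite speed of propagation, the global solution with these compactly supported data agrees with $\phi$ on $\mathcal D$. The vertex $(U,V)$ of $\mathcal D$ lies on $t=T$, so
\[
\|\phi(T)\|_{L^\infty}\ge\tfrac12\rho_1(U,V)\gtrsim M .
\]
This proves Theorem \ref{thm:sys}.

\end{document}
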